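\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\cdp}{\mathrm{cdp}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\ddh}{\mathrm{dh}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\cris}{\mathrm{cris}}
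\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\Lie}{Lie}
\renewcommand\labelenumi{(\roman{enumi})}

\begin{document}

\title[The finest topology for integral $p$-adic cohomology]{The finest topology for integral $p$-adic cohomology of open and singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under hypotheses on resolution of singularities, Ertl, Shiho and Sprang used $\cdh$-sheafification to construct a finitely generated integral $p$-adic cohomology theory compatible with log crystalline and rigid cohomology. Under the same hypotheses we determine all morphisms of varieties along which this theory satisfies universal descent. They are the morphisms with the lifting property for localisations of strictly henselian valuation rings with divisible value group. This gives the finest topology for which the construction works. It is strictly finer than the topology generated by $\cdh$-coverings, tame coverings and finite flat coverings of degree prime to $p$.

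Without resolution of singularities, we compute the union of the lattices which generically \'etale hypercoverings define in the rigid cohomology of a proper smooth variety. In degree $i\geqslant 2$ it is finitely generated if and only if no slope lies strictly between $0$ and $i$.
\end{abstract}

\maketitle
\tableofcontents

Let $k$ be a perfect field of characteristic $p>0$ and let $K$ be the fraction field of $W(k)$. The crystalline cohomology of an open or singular $k$-variety need not be finitely generated, while its rigid cohomology carries neither a lattice nor torsion. Following Ertl, Shiho and Sprang \cite{ESS}, we call a cohomology theory with coefficients in $W(k)$ \emph{good} if it is finitely generated, agrees with the log crystalline cohomology of normal crossing compactifications, and becomes rigid cohomology after inverting $p$. Their main theorem says that, under hypotheses on resolution of singularities, one obtains a good theory
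$$R\Gamma_{\cdh}(X,a_{\cdh}^\ast A^{\bullet}),\qquad X\in\Var_k,$$
by sheafifying log crystalline cohomology $A^\bullet$ for the $\cdh$-topology.

The choice of topology is delicate. The \'etale topology is too fine, by \cite[Rem.\,2.25]{ESS} and by a theorem of Abe--Crew \cite{AC}. On the other hand, assuming resolution of singularities, Merici \cite{Me1,Me2} proved descent on smooth varieties for the tame topology of H\"ubner--Schmidt \cite{HS}, and Merici--R\"ulling--Saito \cite{MRS} gave a second proof. All these results concern \'etale coverings. In the first part of this paper we treat arbitrary morphisms and find the exact range of topologies in which the theorem of \cite{ESS} holds. As with the arc-topology for \'etale cohomology \cite{BM}, the answer is a valuative criterion.

Call $Y\to X$ a \emph{$\ddh$-covering} if $Y(V_\fp)\to X(V_\fp)$ is surjective for every strictly henselian valuation ring $V\supseteq k$ with \emph{divisible} value group and every prime $\fp$ of $V$.

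\begin{theorem*}{\rm (Theorems \ref{thm:descent}, \ref{thm:converse}, Corollary \ref{cor:finest})}
Assume the hypotheses of \cite{ESS}, recalled in \S\,\ref{ss:hyp}.
\begin{enumerate}
\item For every $X\in\Var_k$ the natural map
$$R\Gamma_{\cdh}(X,a_{\cdh}^\ast A^{\bullet})\to R\Gamma_{\ddh}(X,a_{\ddh}^\ast A^{\bullet})$$
is a quasi-isomorphism. Thus there is a good theory with descent for all $\ddh$-hypercoverings.
\item A morphism of $k$-varieties is of universal descent for this theory if and only if it is a $\ddh$-covering.
\item Let $\tau$ be a topology on $\Var_k$, defined by finite covering families and finer than the $\cdh$-topology. The natural map from log crystalline cohomology to $R\Gamma_\tau(-,a_\tau^\ast A^\bullet)$ is a quasi-isomorphism for all normal crossing pairs if and only if $\tau$ is coarser than the $\ddh$-topology.
\end{enumerate}
\end{theorem*}

In particular, descent does not stop at tame coverings. For example, it holds along a smooth projective family of genus one curves over $\Gm$ which acquires no section over any tame extension of the local field at the origin (Example \ref{ex:genusone}).

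\begin{remark*}
We use exactly the hypotheses of \cite{ESS} and do not remove them. Candidates for a good theory which can be defined without them are given in \cite{Me1,AHI,MRS}. An anonymous formalised proof of resolution in positive characteristic is reported in \cite[Rem.\,2]{PS}. We have not compared its statements with these hypotheses, and we do not use it.
\end{remark*}

Descent along $\ddh$-coverings has the following origin. Adjoining a $p$-th root of a function $t$ destroys differential forms. Adjoining a solution of $t=us^p$, where $u$ is a new unit, has the same effect on the value group but is injective on logarithmic Hodge cohomology. Geometrically, this is the passage to a $\Gm$-torsor over a root stack; compare \cite{MO} for roots of order prime to $p$.

The converse has to treat all valuations, including those with defect, and takes three steps. Families of supersingular abelian varieties, as constructed by Moret-Bailly \cite{MB}, convert descent for global cohomology into descent for sheaves on a compactification. A computation of local cohomology along a valuation then produces a Hodge class of degree one on the generic fibre. Finally, a study of traces of differential forms turns this class into a rational point.

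The second part of the paper is unconditional. It is shown in \cite[\S\,2]{ESS} that the crystalline cohomology of a proper generically \'etale hypercovering is independent of the hypercovering in degrees $0$ and $1$, but in general not in higher degrees. The groups in those counterexamples differ only by torsion, so one could still hope for a canonical lattice in rigid cohomology. We determine when this happens.

\begin{theorem*}{\rm (Theorem \ref{thm:lattice})}
Let $k$ be algebraically closed, let $X$ be proper, smooth and connected, and let $i\geqslant2$. For a split proper generically \'etale hypercovering $X_\bullet\to X$ by smooth varieties, let $\Lambda^i(X_\bullet)$ be the image of $H^i_{\cris}(X_\bullet/W(k))$ in $H^i_{\rig}(X/K)$. Then
$$\bigcup_{X_\bullet}\Lambda^i(X_\bullet)=\Lambda^i(X)+H^i_{\rig}(X/K)_{(0,i)},$$
where the last term is the part of slopes strictly between $0$ and $i$.
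\end{theorem*}

Hence the lattices in degree $2$ are unbounded for every smooth projective variety of positive dimension.

\subsection*{Conventions}
Varieties are reduced, separated and of finite type over $k$, and their fibre products carry the reduced structure. An \emph{$nc$-pair over} a variety $S$ is a pair $(Z,\ol Z)$, where $\ol Z$ is smooth over $k$, $h\colon\ol Z\to S$ is proper, and $D=\ol Z\setminus Z$ is a simple normal crossing divisor. We write $S[1/t]$ for the locus where a function $t$ is invertible.

Complexes are regarded as objects of derived $\infty$-categories. Our functors take values in complexes with cohomology in non-negative degrees. Therefore total complexes commute with filtered colimits, and descent for \v{C}ech nerves implies descent for hypercoverings.

Let $P$ be such a functor and $f\colon Y\to X$ a morphism. For $X'\to X$ let $Y'_\bullet$ be the \v{C}ech nerve of $Y\times_XX'\to X'$, and put
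$$\Delta_fP(X'):=\fib\big(P(X')\to P(Y'_\bullet)\big).$$
We say that $f$ is \emph{of universal descent} for $P$ if $\Delta_fP(X')=0$ for all varieties $X'$ over $X$.

\section{Descent under assumption of resolution of singularities}

\subsection{Assumptions and recollections}\label{ss:hyp}

Throughout this section we assume \cite[Hyp.\,1.5, 1.7, 1.8, 1.9]{ESS}, in the following form.
\begin{itemize}
\item[(R1)] Every variety has a resolution which is an isomorphism over the smooth locus. Every proper birational morphism of smooth varieties is dominated by a sequence of blow-ups with smooth centres.
\item[(R2)] Every smooth compactification of a smooth variety is dominated by a normal crossing compactification.
\item[(R3)] Let $Y\subseteq X$ be a closed immersion of smooth varieties. Every normal crossing compactification of $X$ is dominated by one in which the closure of $Y$ is smooth and has normal crossings with the boundary.
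\item[(R4)] Morphisms between normal crossing compactifications of a smooth variety admit weak factorisations.
\end{itemize}

Let $A_n^\bullet$ be the complex of presheaves on smooth varieties given by the log crystalline cohomology over $W_n(k)$ of a normal crossing compactification \cite[\S\,1.4]{ESS}. For a topology $\tau$ on $\Var_k$ finer than the $\cdh$-topology put
$$A_\tau(X):=R\Gamma_\tau(X,a_\tau^\ast A^\bullet)=R\varprojlim_n R\Gamma_\tau(X,a_\tau^\ast A_n^\bullet).$$
By \cite[Cor.\,1.45, Thms.\,1.48, 1.49]{ESS}, the theory $A_{\cdh}$ is good.

We call a morphism $Z_\bullet\to Y_\bullet$ of simplicial varieties over a base a \emph{$\cdp$-resolution} if all $Z_n$ are smooth and all the maps
$$Z_n\to Y_n\times_{(\cosk_{n-1}Y_\bullet)_n}(\cosk_{n-1}Z_\bullet)_n$$
are $\cdp$-coverings. Then $P(Y_\bullet)\simeq P(Z_\bullet)$ for every $P$ with $\cdp$-descent. If $(X',\ol X')$ is an $nc$-pair over $k$, the inductive construction of \cite[Lem.\,B.2]{ESS} gives a $\cdp$-resolution of $Y'_\bullet$ which underlies a simplicial $nc$-pair over $(X',\ol X')$.

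\subsection{The $\ddh$-topology on $k$-varieties}

\begin{definition}
A valuation ring $V\supseteq k$ is \emph{$d$-local} if it is strictly henselian and its value group is divisible. A morphism $Y\to X$ of varieties is a \emph{$\ddh$-covering} if $Y(V_\fp)\to X(V_\fp)$ is surjective for every $d$-local $V$ and every $\fp\in\Spec V$. The \emph{$\ddh$-topology} is defined by the finite families $\{Y_i\to X\}$ such that $\coprod Y_i\to X$ is a $\ddh$-covering.
\end{definition}

If $V$ is $d$-local, then $V/\fp$ is $d$-local and $V_\fp$ is henselian. The fraction field of $V$ has no non-trivial tame extension, so its absolute Galois group is a pro-$p$-group. Neither this field nor the residue field of $V$ need be perfect.

\begin{example}\label{ex:classical}
The following are $\ddh$-coverings.
\begin{enumerate}
\item All $\cdh$-coverings, since henselian valuation rings lift along them \cite{GK}.
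\item Tame coverings over $k$ in the sense of \cite{HS}. Indeed, the closed point of $\Spec V_\fp$ lifts because $V/\fp$ is $d$-local, and one concludes by Hensel's lemma.
\item Finite flat morphisms of degree prime to $p$. Indeed, the fibre over the fraction field of $V$ has a point of degree prime to $p$, hence a rational point, and one concludes by properness.
\end{enumerate}
The Artin--Schreier covering $y^p-y=x$ of the affine line is not a $\ddh$-covering. To see this, take the field of Hahn series $k(u)^{\rm sep}((s^{\Q}))$ and the point $x=us^{-p}$.
\end{example}

\begin{example}\label{ex:genusone}
Let $k$ be algebraically closed and let $E$ be an ordinary elliptic curve, so that $\mu_p\subset E$. Consider the $E$-torsor
$$f\colon (E\times\Gm)/\mu_p\to\Gm/\mu_p=\Gm.$$
Its fibre over $x\in F^\times$ is the image of $x$ under $F^\times/F^{\times p}=H^1_{\rm fppf}(F,\mu_p)\to H^1(F,E)$. If $F$ is the fraction field of a $d$-local ring $V$, then $x$ is a unit times a $p$-th power. So the fibre comes from $H^1(V,E)=0$. As $f$ is proper, it is a $\ddh$-covering.

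Now take $F=\bigcup_{p\nmid n}k((x^{1/n}))$, with valuation ring $V$. The kernel of $F^\times/F^{\times p}\to H^1(F,E)$ is the image of $(E/\mu_p)(F)=(E/\mu_p)(V)$, so it consists of classes of units. Hence the point $x$ does not lift. On the other hand, $F$-points lift along all coverings of Example \ref{ex:classical}(i)--(iii). Thus $f$ is not a covering in the topology which they generate.
\end{example}

\begin{construction}\label{con:root}
Let $V\supseteq k$ be a valuation ring with fraction field $F$ and valuation $v$. For $0\neq t\in V$ and $m\geqslant1$, extend $v$ to $F(s)$ by
$$v\Big(\sum_i a_is^i\Big)=\min_i\Big(v(a_i)+\frac im v(t)\Big).$$
We call the resulting valuation ring a \emph{root extension} of $V$. Perform root extensions successively for all such pairs $(t,m)$, taking unions at limit stages, and then pass to the strict henselisation. The result is a $d$-local ring $V_\infty\supseteq V$ with value group $v(F^\times)\otimes\Q$.
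\end{construction}

\subsection{Logarithmic de Rham cohomology relative to a base}

We need the reduction of $A_{\cdh}$ modulo $p$ as a complex of sheaves on a base. All differential forms in this subsection are taken over $k$.

\begin{proposition}\label{prop:relative}
To each morphism of varieties $Z\to S$ one can attach, functorially, a filtered complex $\cD(Z/S)$ of Zariski sheaves on $S$, with graded pieces $\cE^j(Z/S)[-j]$ for $j\geqslant 0$, such that the following hold.
\begin{enumerate}
\item It satisfies $\cdp$-descent in $Z$. If $g\colon S\to S'$ is proper, then $Rg_*\cD(Z/S)\simeq\cD(Z/S')$.
\item For an $nc$-pair over $S$ one has $\cD(Z/S)\simeq Rh_*\Omega^\bullet_{\ol Z}(\log D)$, with the Hodge filtration.
\item $\cE^j(Z/S)$ is a complex of $\co_S$-modules with coherent cohomology, and it commutes with \'etale base change on $S$.
\item $\cD(Z/k)\simeq A_{\cdh}(Z)\otimes^L\Z/p$.
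\end{enumerate}
\end{proposition}

\begin{proof}
First let $S$ be proper and $Z$ smooth. The normal crossing compactifications of $Z$ which map to $S$ form a cofiltered category. We take the colimit of the direct images on $S$ of the Godement resolutions of $\Omega^\bullet_{\ol Z}(\log D)$. This is the construction of \cite[\S\,1.4]{ESS} for $n=1$, with $Rh_*$ in place of global sections.

That construction rests on two facts about the blow-up $\rho$ of a smooth centre having normal crossings with $D$. If the centre lies in $D$, then $R\rho_*\Omega^j(\log\rho^{-1}D)\simeq\Omega^j(\log D)$. If no component of the centre lies in $D$, then the direct images of the sheaves $\Omega^j(\log)$ on the blow-up square form a homotopy Cartesian square. The proofs of \cite[Props.\,1.36, 1.41]{ESS} establish these facts locally on $\ol Z$ and term by term. The first fact and (R4) show that the transition maps are filtered quasi-isomorphisms. The second, with (R1) and (R3), gives $\cdp$-descent on smooth varieties over $S$, as in \cite[Cor.\,1.42]{ESS}. The functor therefore extends to all $Z$ by $\cdp$-descent, and it is compatible with proper direct images.

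For general $S$ we restrict from a compactification of $S$. By the compatibility just noted, the choice is irrelevant. This proves (i), and (iv) follows from \cite[Prop.\,1.46]{ESS}.

For (ii) we may take $S=\ol Z$. Pull-back of forms gives a map $\Omega^j_{\ol Z}(\log D)\to\cE^j(Z/\ol Z)$, which is a quasi-isomorphism by definition if $D=\emptyset$. Otherwise write $D=D'+D_1$ with $D_1$ irreducible. Apply (R3) to $D_1\setminus D'\subseteq\ol Z\setminus D'$. The residue sequence on the resulting compactification gives a triangle
$$\cE^j((\ol Z\setminus D')/\ol Z)\to\cE^j(Z/\ol Z)\to\cE^{j-1}((D_1\setminus D')/\ol Z),$$
which receives a map from the residue sequence on $\ol Z$. So (ii) follows by induction on the number of components of $D$. Finally, (iii) follows from (i) and (ii).
\end{proof}

For a closed subset $B\subseteq S$ put
$$\cD(Z/S)_B:=\fib\big(\cD(Z/S)\to\cD(Z\times_SB/S)\big),$$
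and similarly for other functors. We keep the letter $B$ for its inverse images. By $\cdp$-descent this complex does not change under a proper morphism $Z'\to Z$ which is an isomorphism outside $B$.

Call a connected $nc$-pair over $S$ \emph{adapted to $B$} if either $h(\ol Z)\subseteq B$, or $h^{-1}(B)$ is a divisor whose union with $D$ has simple normal crossings. Disjoint unions of such pairs are also called adapted. In the first case $\cD(Z/S)_B=0$. In the second, let $C$ be the sum of the components $C_a$ of $h^{-1}(B)$ which are not in $D$. Then
\begin{equation}\label{eq:adapted}
\cD(Z/S)_B\simeq Rh_*\big(\Omega^\bullet_{\ol Z}(\log(D+C))(-C)\big).
\end{equation}
This follows from descent for the closed covering of $C$ by the $C_a$, since $\Omega^j_{\ol Z}(\log(D+C))(-C)$ is resolved by
$$\Omega^j_{\ol Z}(\log D)\to\bigoplus_a\Omega^j_{C_a}(\log D)\to\bigoplus_{a<b}\Omega^j_{C_a\cap C_b}(\log D)\to\cdots.$$

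Suppose that $Z$ is smooth outside $B$. Then there is an adapted pair $(Z',\ol Z')$ with $Z'\to Z$ proper and an isomorphism outside $B$. To find it, compactify $Z$ over $S$, blow up the boundary and the inverse image of $B$, and apply (R1) and (R2). In the same way $\ol Z'$ can be made to dominate any given compactification over $S$ of the part of $Z$ outside $B$.

In particular every variety over $S$ has a $\cdp$-covering by an adapted pair. So a functor on adapted pairs which has descent for hypercoverings that are $\cdp$-hypercoverings on the open parts extends uniquely to a functor with $\cdp$-descent on varieties over $S$; compare \cite[Ex.\,B.6]{ESS}. This class of functors is stable under direct summands and filtered colimits.

\subsection{Adjoining a root up to a unit}

Let $S$ be integral, let $t\neq0$ be a function on $S$ which is invertible outside $B$, and let $m\geqslant1$. Put $u=ts^{-m}$. Let $q\colon S_1\to S$ be the relative spectrum of the integral closure of $\co_S[u^{\pm1}]$ in $\co_S[1/t][s^{\pm1}]$. This algebra is of finite type and is graded by the degree in $s$. For $Z$ over $S$ put $Z_1=Z\times_SS_1$.

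For a connected adapted pair with $h(\ol Z)\not\subseteq B$, let $\cL_i$ be the sheaf of rational functions $\phi$ on $\ol Z$, regular outside $D+C$, such that
$$\ord_E\phi+\frac im\ord_Et$$
is non-negative for each component $E$ of $D$ and positive for each component $E$ of $C$. In particular $\cL_0=\co(-C)$.

\begin{lemma}\label{lem:root}
There is a decomposition of filtered complexes
$$Rq_*\cD(Z_1/S_1)_B\simeq\bigoplus_{i\in\Z}\cD^{(i)}(Z),$$
functorial in $Z$, which makes each $Rq_*\cE^j(Z_1/S_1)_B$ a graded $q_*\co_{S_1}$-module. For a pair as above, $\cD^{(i)}(Z)$ is $Rh_*$ of the complex of forms
$$s^i(\omega+d\log s\wedge\omega'),\qquad\omega,\omega'\in\Omega^\bullet_{\ol Z}(\log(D+C))\otimes\cL_i.$$
In particular, pull-back identifies $\cE^j(Z/S)_B$ with a functorial direct summand of the part of degree zero.
\end{lemma}

\begin{proof}
Let $\ol Z_1$ be obtained from $(\ol Z,t)$ as $S_1$ was from $(S,t)$. It is affine over $\ol Z$ and proper over $S_1$. Locally $t=\epsilon\prod z_l^{e_l}$, where $\epsilon$ is a unit and the $z_l$ are equations of the components of $D+C$. With $u'=u/\epsilon$, the variety $\ol Z_1$ is the normalisation of
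$$u's^m=\prod z_l^{e_l},\qquad u'\text{ invertible}.$$
So it is toroidal, also when $p$ divides $m$, and its boundary is the inverse image of $D+C$. Its sheaf of logarithmic $1$-forms is the pull-back of $\Omega^1_{\ol Z}(\log(D+C))\oplus\co\,d\log s$.

Choose a toroidal resolution $\rho\colon\widetilde Z\to\ol Z_1$ \cite[\S\,10]{Ka}. Removing the inverse image of $D$ gives an adapted pair over $S_1$. Its open part maps properly to $Z_1$, and isomorphically outside $B$. We can therefore apply \eqref{eq:adapted} to it.

The divisor $\widetilde C$ of this pair consists of the boundary components which do not lie over $D$. Hence $-\widetilde C=\lfloor\rho^*\Theta\rfloor$, where $\Theta$ is the pull-back to $\ol Z_1$ of $\delta D-\delta'C$ for rational numbers $0<\delta'\ll\delta\ll1$. Logarithmic forms on $\widetilde Z$ are pulled back from $\ol Z_1$. Moreover
$$R\rho_*\co(\lfloor\rho^*\Theta\rfloor)\simeq\co(\lfloor\Theta\rfloor),$$
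because the round-down of a nef $\Q$-Cartier divisor has no higher cohomology on a toric variety whose fan has convex support \cite[Thm.\,9.3.5]{CLS}.

There is one boundary component of $\ol Z_1$ above each component $E$ of $D+C$. Up to a positive factor, its valuation sends $\sum\phi_is^i$ to $\min(\ord_E\phi_i+\frac im\ord_Et)$. So the direct image of $\co(\lfloor\Theta\rfloor)$ on $\ol Z$ is $\bigoplus_is^i\cL_i$.

This proves the formula. It identifies the direct image on $\ol Z$ with an actual complex of differential forms, so it is functorial in the adapted pair. The decomposition then extends to all $Z$ by $\cdp$-descent.
\end{proof}

\subsection{Descent for $\ddh$-coverings}

\begin{theorem}\label{thm:descent}
Let $f\colon Y\to X$ be a $\ddh$-covering. Then $\Delta_f\cE^j(X'/S)=0$ for all $j$ and all morphisms $X'\to X$ and $X'\to S$. Consequently $f$ is of universal descent for $A_{\cdh}$ and for its reductions modulo $p^n$.
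\end{theorem}

\begin{proof}
The second assertion follows from the first by the Hodge filtration, Proposition \ref{prop:relative}(iv), induction on $n$ and passage to the limit.

Write $T(X'/S)=\Delta_f\cE^j(X'/S)$. It satisfies $\cdp$-descent in $X'$, and we argue by induction on $\dim X'$. By the induction hypothesis we may assume that $X'$ is integral, and $T(X'/S)$ does not change under proper birational modifications of $X'$. We compactify $X'\to S$, blow up the boundary and localise. By Proposition \ref{prop:relative} we may thus assume that $S$ is affine and integral and that $X'=S[1/b]$.

\emph{Step 1: choice of a valuation.} For a proper birational morphism $\pi\colon S'\to S$ put $T_{S'}=T(S'[1/b]/S')$, so that $R\pi_*T_{S'}\simeq T_S$. Suppose that $T_S\neq0$. Let $i$ be the least integer such that $\cH^i(T_{S'})\neq0$ for some $S'$. Replacing $S$ by an affine open subset of this $S'$, we find $0\neq\alpha\in H^i(S,T_S)$.

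By minimality of $i$, we have $H^i(S,T_S)=H^0(S',\cH^i(T_{S'}))$ for all $S'$. So $\alpha$ has non-empty closed support on each $S'$. These supports form an inverse system, whose limit is non-empty by compactness of the constructible topology. We obtain a valuation ring $V$ of $k(S)$ such that $\alpha$ is non-zero at the centre of $V$ on every $S'$.

As $V$ has finite rank, there is $0\ne t_0\in V$ with $V[1/t_0]=k(S)$. Passing to an affine open subset of some $S'$, we may assume that $S=\Spec R_0$ with $t_0\in R_0\subseteq V$. Let $B$ be the zero locus of $t_0$. For a reduced $R_0$-algebra $R$ of finite type put
$$M(R):=H^i\big(\Spec R,\ T(\Spec R[1/b]/\Spec R)_B\big),$$
and extend $M$ to all reduced $R_0$-algebras by filtered colimits. For $R\subseteq V$ the subscript $B$ makes no difference, by the induction hypothesis. Each such $\Spec R$ is an open neighbourhood of the centre of $V$ on some $S'$. So $\alpha$ defines a non-zero element of $M(V)$.

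\emph{Step 2: $M(V)\to M(V_\infty)$ is injective.} Let $V'$ be one of the rings in Construction \ref{con:root}. By Proposition \ref{prop:relative}(iii) we have $M(V'^{\rm sh})=M(V')\otimes_{V'}V'^{\rm sh}$, so strict henselisation is injective on $M$. It remains to treat the root extension $V''$ of $V'$ attached to a pair $(t,m)$.

The element $t$ divides a power of $t_0$. Let $R$ run through the large finitely generated subalgebras of $V'$, and let $R_1$ be the graded algebra attached to $(R,t,m)$ above. A monomial $as^l$ of non-negative value has $m$-th power $a^mt^lu^{-l}\in V'[u^{\pm1}]$. It follows that $\bigcup_RR_1$ is the ring of Laurent polynomials in $s$ of non-negative value. The ring $V''$ is its localisation at the elements of value zero.

Suppose that $\beta\in M(V')$ dies in $M(V'')$. For large $R$, it comes from an element of $M(R)$ whose image in $M(R_1)$ is killed by some $g\in R_1$ of value zero. One homogeneous component $g_l$ of $g$ has value zero, and it is a unit of $R_1$ after enlarging $R$. By Lemma \ref{lem:root}, $M(R_1)$ is a graded $R_1$-module and $M(R)$ injects into its part of degree zero. Hence $g_l\beta=0$, and so $\beta=0$.

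\emph{Step 3: $M(V_\infty)=0$.} The ring $V_\infty[1/b]$ is a localisation of a $d$-local ring at a prime. So $\Spec R[1/b]\to X$ lifts to $Y$ for all large finitely generated $R\subseteq V_\infty$. The \v{C}ech nerve over $\Spec R[1/b]$ then has an extra degeneracy, and $M(R)=0$. This contradicts Steps 1 and 2.
\end{proof}

\subsection{From global to local descent}

In this subsection and the next, $f\colon Y\to X$ is a morphism of universal descent for $A_{\cdh}$. By Proposition \ref{prop:relative}(iv) we have $\Delta_f\cD(X'/k)=0$ for all $X'\to X$. We first show that the same holds for sheaves on a base.

\begin{lemma}\label{lem:local}
We have $\Delta_f\cD(X'/S)=0$ for all morphisms $X'\to X$ and $X'\to S$.
\end{lemma}

\begin{proof}
The assertion is local on $S$. Embedding an affine $S$ in an affine space, we reduce to the case where $S=\PP$ is a projective space. We may also assume that $X'$ is smooth. Choose an $nc$-pair $(X',\ol X')$ over $\PP$, and a simplicial $nc$-pair $(Z_\bullet,\ol Z_\bullet)$ over it which is a $\cdp$-resolution of $Y'_\bullet$.

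For a vector bundle $N$ with integrable connection on $\PP$ put
$$T(N):=\fib\Big(Rh_*\big(\Omega^\bullet_{\ol X'}(\log)\otimes h^*N\big)\to Rh_{\bullet*}\big(\Omega^\bullet_{\ol Z_\bullet}(\log)\otimes h_\bullet^*N\big)\Big).$$
We must show that $T:=T(\co)$ vanishes, and we know that $R\Gamma(\PP,T)=0$. Let $\co_\PP$ act through $p$-th powers. Then $T$ has coherent cohomology. If $N=\Fr^*N_0$ is a Frobenius pull-back with its canonical connection, then $T(N)\simeq T\otimes N_0$.

Suppose that $T\neq0$, and let $i$ be the least integer with $\cH^i(T)\neq0$. If $N$ is an iterated extension of Frobenius pull-backs, then
\begin{equation}\label{eq:lowest}
H^a(\PP,T(N))=0\qquad(a<i).
\end{equation}
Choose a globally generated line bundle $L$ such that $H^i(\PP,T(\Fr^*L))=H^0(\PP,\cH^i(T)\otimes L)$ is non-zero.

We realise $\Fr^*L$ geometrically, following \cite{MB}. A surjection $\co^e\to L$ gives a faithfully flat homomorphism $\alpha_p^e\to\alpha_L$ of Frobenius kernels. Let $G$ be its kernel. Embed $\alpha_p$ in a supersingular elliptic curve $E$, and let $\pi\colon J\to\PP$ be the abelian scheme dual to $E^e_\PP/G$. Since $\alpha_L$ is a closed subgroup of $E^e_\PP/G$, the bundle $L$ is a subbundle of $\Lie(E^e_\PP/G)=R^1\pi_*\co_J$.

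The conjugate filtration on $N^b:=\cH^b_{\dR}(J/\PP)$ is horizontal, and its graded pieces are Frobenius pull-backs of Hodge bundles \cite[\S\,2.3]{Kz}. For $b=1$ it starts with $\Fr^*R^1\pi_*\co_J$. So \eqref{eq:lowest} applies to all $N^b$ and to $N^1/\Fr^*L$. In particular $H^i(\PP,T(N^1))\neq0$.

The Leray spectral sequences \cite{KO} of the pull-backs of $J$ to $\ol X'$ and $\ol Z_\bullet$ come from functorial filtrations, and so they give a spectral sequence
$$E_2^{a,b}=H^a(\PP,T(N^b))\Longrightarrow H^{a+b}\big(\Delta_f\cD(X'\times_\PP J/k)\big)=0.$$
The row $b=0$ and the columns $a<i$ vanish. Hence the non-zero term $E_2^{i,1}$ survives, a contradiction.
\end{proof}

Next we impose vanishing along a part of the boundary.

\begin{corollary}\label{cor:compact}
Let $S$ be integral and let $t\neq0$ be a function on $S$. There is a filtered functor $\cD_c(-/S)$ with $\cdp$-descent on varieties over $S[1/t]$, whose value on an $nc$-pair over $S$ is
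$$Rh_*\big(\Omega^\bullet_{\ol Z}(\log D)(-(\dv t)_{\rm red})\big).$$
It satisfies $\Delta_f\cD_c(X'/S)=0$ for all $X'\to X$ and $X'\to S[1/t]$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:root} with $B$ the zero locus of $t$. Then $C=0$. Since $d(s^{-p})=0$, the complex
$$Rh_*\big(\Omega^\bullet_{\ol Z}(\log D)(-\lceil\tfrac pm\dv t\rceil)\big)$$
is a functorial direct summand of $\cD^{(-p)}(Z)$. So it has $\cdp$-descent. It has universal descent along $f$ by Lemma \ref{lem:local}, applied to $X'_1\to S_1$. Now take the colimit of the natural inclusions as $m$ tends to infinity.
\end{proof}

The functor $\cD_c$ is again compatible with proper direct images. Formula \eqref{eq:adapted} holds for it with the additional twist by $-(\dv t)_{\rm red}$, by the same resolution.

\subsection{The class of a point along a valuation}\label{ss:point}

Let $V$ be $d$-local, with fraction field $F$ and maximal ideal $\fm$, and let $\xi\colon\Spec V_\fp\to X$ be given. We aim to lift $\xi$ to $Y$, and we begin with three reductions.

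First, the residue field of $V$ is separably closed, so all its valuation rings over $k$ are $d$-local. Choose one with residue field $\ol k$ and replace $V$ by its inverse image. The new ring is $d$-local and still has $V_\fp$ as a localisation. Second, $\xi$ lifts to a resolution of the closure of its image. After this base change, $X$ is smooth and connected, of dimension $d$ say, and $k(X)\subseteq F$. Third, let $S$ be an affine neighbourhood of the centre of $V$ in a normal crossing compactification of $X$, on which the boundary has an equation $t$. We replace $X$ by $S[1/t]$. It now suffices to lift $\Spec V[1/t]\to X$.

Let $\lambda$ run through the directed set of $nc$-pairs $(U_\lambda,S_\lambda)$ over $S$ with $U_\lambda$ dense and open in $X$. Put $B_\lambda=S_\lambda\setminus U_\lambda$. The centre $x_\lambda$ of $V$ on $S_\lambda$ is a closed point. For a variety $Z$ over $X$ put
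$$\cD_\lambda(Z):=\cD_c(Z\times_SS_\lambda/S_\lambda)_{B_\lambda},$$
with graded pieces $\cE^j_\lambda(Z)[-j]$. For $\mu\geqslant\lambda$ and $\pi\colon S_\mu\to S_\lambda$ there are natural maps
$$R\pi_*\cD_\mu(Z)\simeq\cD_c(Z\times_SS_\lambda/S_\lambda)_{S_\lambda\setminus U_\mu}\to\cD_\lambda(Z).$$
So the local cohomology groups at the points $x_\lambda$ form inverse systems.

\begin{lemma}\label{lem:prozero}
If $Z$ is smooth over $k$, then $\{H^b_{x_\lambda}(\cE^j_\lambda(Z))\}_\lambda$ is pro-zero for all $j$ and all $b<d$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is connected. If $Z$ does not dominate $X$, then $\cE^j_\lambda(Z)=0$ for small $U_\lambda$. Assume that it does, and fix $\lambda$. By means of an adapted pair we write $\cE^j_\lambda(Z)=Rh_*\cF$. Here $\cF$ is a vector bundle on a smooth variety $\ol Z$, proper over $S_\lambda$ and birational to $Z$.

By the flattening theorem \cite{RG} there is $\mu\geqslant\lambda$ such that the strict transform $Q$ of $\ol Z$ over $S_\mu$ is flat over $S_\mu$. Write $\cE^j_\mu(Z)=Rh'_*\cF'$ in the same way, with $\ol Z'$ dominating $Q$. Denote the resulting morphisms by $\sigma\colon Q\to\ol Z$ and $\rho\colon\ol Z'\to\ol Z$.

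The transition map is obtained by applying $Rh_*$ to a map $R\rho_*\cF'\to\cF$, namely the corresponding map for the base $\ol Z$. By Grothendieck duality, every such map factors as
$$R\rho_*\cF'\to R\sigma_*\sigma^!\cF\to\cF,$$
where the first arrow comes from a map on $Q$. Hence the transition map on local cohomology factors through $H^b_\Phi(Q,\sigma^!\cF)$, where $\Phi$ is the fibre of $Q$ over $x_\mu$.

Locally, $\sigma^!\cF$ is a sum of copies of the residual complex of $Q$, normalised so that its term of degree $b$ is a sum of injective hulls at points of codimension $b$. By flatness, every point of $\Phi$ has codimension at least $d$. So $H^b_\Phi(Q,\sigma^!\cF)=0$ for $b<d$.
\end{proof}

\begin{proposition}\label{prop:class}
There exist an index $\lambda$ and a connected $nc$-pair $(Z,\ol Z)$ over $S_\lambda$, adapted to $B_\lambda$ and of dimension $d+n$ say, with the following properties.
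\begin{enumerate}
\item The morphism $Z\to S$ is dominant, generically smooth, and factors through $Y\to X$.
\item Let $H$ be the sum of the components of $D$ on which $t$ does not vanish identically, and put $\cG=\Omega^n_{\ol Z}(\log(D+C))(-H)$. There is a class $\gamma\in(R^nh_*\cG)_{x_\lambda}$ whose restriction to the generic fibre of $h$ has trace $1$.
\end{enumerate}
\end{proposition}

On the generic fibre the sections of $\cG$ are regular $n$-forms. So they map to the dualising sheaf, and the trace in (ii) is that of Serre duality.

\begin{proof}
We have $\cD_\lambda(X)=\Omega^\bullet_{S_\lambda}(\log B_\lambda)(-B_\lambda)$, and hence $\Fil^d\cD_\lambda(X)=\omega_{S_\lambda}[-d]$. Let $N_\lambda$ be the socle of $H^d_{x_\lambda}(\omega_{S_\lambda})$. The residue map to $k$ identifies it with the $k$-dual of $k(x_\lambda)$.

By duality, a map $R\pi_*\omega_{S_\mu}\to\omega_{S_\lambda}$ is determined by its restriction to a dense open subset. So the transition map is the trace, and $N_\mu\to N_\lambda$ is dual to $k(x_\lambda)\subseteq k(x_\mu)$. In particular it is surjective. Moreover, the residue vanishes on exact forms. Hence $N_\lambda$ has non-zero image in $H^{2d}_{x_\lambda}(\cD_\lambda(X))$.

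Let $Z_\bullet$ be a $\cdp$-resolution of the \v{C}ech nerve of $f$. Corollary \ref{cor:compact} gives $\cD_\lambda(X)\simeq\cD_\lambda(Z_\bullet)$, as unfiltered complexes. It follows that $N_\lambda$ has non-zero image in $H^{2d}_{x_\lambda}(\Fil^d\cD_\lambda(Z_\bullet))$. This group is filtered by subquotients of
$$H^b_{x_\lambda}(\cE^j_\lambda(Z_a)),\qquad j\geqslant d,\quad a+b+j=2d.$$
By Lemma \ref{lem:prozero}, these are pro-zero unless $(a,b,j)=(0,d,d)$. So the map
$$H^{2d}_{x_\lambda}(\Fil^d\cD_\lambda(Z_\bullet))\to H^d_{x_\lambda}(\cE^d_\lambda(Z_0))$$
has pro-zero kernel. Since the maps $N_\mu\to N_\lambda$ are surjective, $N_\lambda$ has non-zero image in $H^d_{x_\lambda}(\cE^d_\lambda(Z_0))$ for all large $\lambda$.

For large $\lambda$, only the components of $Z_0$ which dominate $X$ contribute. Choose one on which $N_\lambda$ has non-zero image, and compute its contribution by an adapted pair $(Z,\ol Z)$. This contribution is $Rh_*\cF$, where
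$$\cF=\Omega^d_{\ol Z}(\log(D+C))(H-D-C).$$
The map $H^d_{x_\lambda}(\omega_{S_\lambda})\to H^d_{x_\lambda}(Rh_*\cF)$ is induced by pull-back of forms. It is non-zero on the simple socle, so it is injective. In particular the pull-back of $d$-forms is non-zero, which proves (i).

By local duality, $\mathrm{Hom}((Rh_*\cF)_{x_\lambda},\omega_{S_\lambda,x_\lambda})\to\co_{S_\lambda,x_\lambda}$ is surjective. By Grothendieck duality its source is $(R^nh_*(\cF^\vee\otimes\omega_{\ol Z}))_{x_\lambda}$, and the wedge product identifies $\cF^\vee\otimes\omega_{\ol Z}$ with $\cG$. If $\omega_0$ generates $\omega_{S_\lambda}$ at $x_\lambda$, this surjection sends $\gamma$ to $\pm\Tr_h(\gamma\wedge h^*\omega_0)/\omega_0$. This is the trace of $\gamma$ on the generic fibre, up to sign, and (ii) follows.
\end{proof}

\subsection{Morphisms of universal descent}

To pass from the class $\gamma$ to a point we need a lemma on traces. Let $V$ be $d$-local, with fraction field $F$, maximal ideal $\fm$ and residue field $\kappa$. Let $O_0$ be the strict henselisation of the Gauss valuation ring of $F(s_1,\dots,s_n)$, and let $L_0$ be its fraction field. For a finite separable extension $L/L_0$ with valuation ring $O$, let $\Omega^n_O$ denote the image of $\Omega^n_{O/V}$ in $\Omega^n_{L/F}=L\otimes_{L_0}\Omega^n_{L_0/F}$. The ring $O$ is $d$-local and has the same value group as $V$. In particular its maximal ideal is $\fm O$.

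\begin{lemma}\label{lem:trace}
We have $\Tr_{L/L_0}(\Omega^n_O)\subseteq\Omega^n_{O_0}$. If this trace is not contained in $\fm\Omega^n_{O_0}$, then $O$ is a filtered colimit of smooth $V$-algebras.
\end{lemma}

\begin{proof}
The absolute Galois group of $L_0$ is a pro-$p$-group. So there is a tower $L_0\subset L_1\subset\dots\subset L_r=L$ of extensions of degree $p$. Write $O_i$ and $\kappa_i$ for the valuation rings and residue fields. As $O_0$ is a filtered colimit of smooth $V$-algebras, it suffices to prove two assertions for each step:
\begin{itemize}
\item[(a)] $\Tr(\Omega^n_{O_{i+1}})\subseteq\Omega^n_{O_i}$.
\item[(b)] If this trace is not in $\fm\Omega^n_{O_i}$, and $O_i$ is a filtered colimit of smooth $V$-algebras, then so is $O_{i+1}$.
\end{itemize}

We first recall the classical fact that $O_{i+1}$ is a filtered union of subrings $O_i[y]$; compare \cite[\S\,6.3]{GR}. Write $L_{i+1}=L_i(z)$. Polynomials of degree less than $p$ split over $L_i$. So finitely many given elements of $O_{i+1}$ are products of elements of $L_i$ and factors $z-a$, where $a$ runs through a finite subset of $L_i$. Choose $a_0$ in this subset with $v(z-a_0)$ maximal, and choose $e_a\in L_i$ with $v(e_a)=v(z-a)$. Put $y=(z-a_0)/e_{a_0}$. Then all the units $(z-a)/e_a$ lie in $O_i[y]$, and hence so do the given elements.

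Let $P=Y^p+\sum_{l<p}c_lY^l$ be the minimal polynomial of such a $y$. As $O_i$ is strictly henselian, $c_l\in\fm O_i$ for $l>0$. Therefore $\Tr(O_i[y])\subseteq\fm O_i$, and $dc_l\in\fm\Omega^1_{O_i/V}$ for $l>0$. The module $\Omega^n_{O_i[y]/V}$ is spanned by forms $g\eta$ and $g\,dy\wedge\eta'$, where $g\in O_i[y]$ and $\eta,\eta'$ are defined over $O_i$. We have
$$P'(y)\,dy=-\sum_{l<p}y^l\,dc_l,\qquad\Tr\big(O_i[y]/P'(y)\big)\subseteq O_i,$$
the second by Euler's formula. Hence the traces of all these forms lie in the image of
$$\fm\Omega^n_{O_i/V}+dc_0\wedge\Omega^{n-1}_{O_i/V}.$$
This proves (a).

In the situation of (b), there must be a $y$ with $d\ol c_0\neq0$ in $\Omega^1_{O_i/V}/\fm=\Omega^1_{\kappa_i/\kappa}$. Then $\ol c_0$ is not a $p$-th power, so $\ol y$ has degree $p$ over $\kappa_i$. It follows that $O_{i+1}=O_i[Y]/(P)$. At the closed point we have $dP=d\ol c_0\neq0$. Descend $P$ to the smooth $V$-algebras $R$ with colimit $O_i$. By the Jacobian criterion, $R[Y]/(P)$ is smooth over $V$ near the image of the closed point of $O_{i+1}$. This proves (b).
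\end{proof}

\begin{theorem}\label{thm:converse}
Every morphism of universal descent for $A_{\cdh}$ is a $\ddh$-covering.
\end{theorem}

\begin{proof}
We use the reductions of \S\,\ref{ss:point} and the notation of Proposition \ref{prop:class}. It suffices to lift $\Spec V\to S_\lambda$ to $\ol Z\setminus H$. Such a lift sends $\Spec V[1/t]$ to $Z$, and hence to $Y$.

By Chow's lemma and (R1), there is a smooth variety $Q$, projective over a neighbourhood of $x_\lambda$, with a proper birational morphism to $\ol Z$ over this neighbourhood. The pull-back of $\gamma$ to $Q$ still has trace $1$. The scheme $Q_F=Q\times_{S_\lambda}\Spec F$ is a generically smooth local complete intersection of dimension $n$, so it is reduced. Let $\mathcal Q$ be its closure in $Q\times_{S_\lambda}\Spec V$. It is flat and projective over $V$, with fibres of dimension $n$.

As $\kappa$ is infinite, a general linear projection gives a finite morphism $\phi\colon\mathcal Q\to\PP^n_V$ which is generically \'etale on $Q_F$. Use the inverse image of the standard affine covering of $\PP^n_V$. It represents $\gamma$ by a section $\eta$ of the pull-back of $\cG$ over $\phi^{-1}(\mathbb G_{m,V}^n)$. Write
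$$\Tr_\phi(\eta)=g\;d\log s_1\wedge\dots\wedge d\log s_n,\qquad g\in F[s_1^{\pm1},\dots,s_n^{\pm1}].$$
Up to sign, the constant term of $g$ is the trace of $\gamma$. Hence $g\notin\fm O_0$.

The fibre of $\phi$ over $L_0$ is the spectrum of a product of finite separable extensions $L_w$, and $\Tr_\phi(\eta)=\sum_w\Tr_{L_w/L_0}(\eta)$. Since $\phi$ is finite, the spectrum of the valuation ring $O_w$ of $L_w$ maps to $\phi^{-1}(\mathbb G_{m,V}^n)$, and then to $\ol Z$.

Every element of $L_w^\times$ is the product of an element of $F^\times$ and a unit of $O_w$. So its logarithmic differential over $F$ comes from $\Omega^1_{O_w/V}$. Therefore $\eta\in\Omega^n_{O_w}$. If the closed point of $\Spec O_w$ maps to $H$, then even $\eta\in\fm\Omega^n_{O_w}$, because of the twist in the definition of $\cG$.

Some $w$ satisfies $\Tr_{L_w/L_0}(\eta)\notin\fm\Omega^n_{O_0}$. By Lemma \ref{lem:trace}, $\Spec O_w$ then maps to $\ol Z\setminus H$, and $O_w$ is a filtered colimit of smooth $V$-algebras. So the $S_\lambda$-morphism $\Spec O_w\to\ol Z\setminus H$ factors through a smooth $V$-scheme with non-empty special fibre. This scheme has a section, because $V$ is strictly henselian. The section gives the required lift.
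\end{proof}

\begin{corollary}\label{cor:finest}
Let $\tau$ be a topology on $\Var_k$, defined by finite covering families and finer than the $\cdh$-topology. The following are equivalent.
\begin{enumerate}
\item The topology $\tau$ is coarser than the $\ddh$-topology.
\item The map $A_{\cdh}(X)\to A_\tau(X)$ is a quasi-isomorphism for every variety $X$.
\item The natural map $R\Gamma_{\cris}((X,\ol X)/W(k))\to A_\tau(X)$ is a quasi-isomorphism for every $nc$-pair $(X,\ol X)$ over $k$.
\end{enumerate}
In this case $A_\tau$ is a good theory.
\end{corollary}

\begin{proof}
Assume (i). By Theorem \ref{thm:descent}, each $R\Gamma_{\cdh}(-,a^\ast_{\cdh}A^\bullet_n)$ already has $\tau$-descent, which gives (ii). Since $A_{\cdh}$ is good, (ii) implies (iii) and the last assertion. Conversely, (iii) implies (ii) by descent for a $\cdp$-hypercovering by smooth varieties. Finally, if (ii) holds and $\{Y_i\to X\}$ is a finite $\tau$-covering, then $\coprod Y_i\to X$ is of universal descent for $A_{\cdh}$. So (i) follows from Theorem \ref{thm:converse}.
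\end{proof}

\section{Lattices without resolution of singularities}

We now drop (R1)--(R4). Let $k$ be algebraically closed, and let $X$ be proper, smooth and connected, with generic point $\eta$. In this section, a \emph{hypercovering} of $X$ means a split proper hypercovering $X_\bullet\to X$ by smooth varieties which is generically \'etale, in the sense that each $X_a\to X$ is \'etale over a dense open subset of $X$.

By \cite[Cor.\,11.7]{Na}, the image $\Lambda^i(X_\bullet)$ of $H^i_{\cris}(X_\bullet/W(k))$ is a lattice in $H^i_{\rig}(X/K)$. We write $\Lambda^i(X)$ for the lattice of the constant hypercovering, and $\varphi$ for the Frobenius.

\begin{theorem}\label{thm:lattice}
For $i\geqslant2$ we have
$$\bigcup_{X_\bullet}\Lambda^i(X_\bullet)=\Lambda^i(X)+H^i_{\rig}(X/K)_{(0,i)}.$$
In particular, $\Lambda^i(X_\bullet)$ is independent of $X_\bullet$ if all slopes are $0$ or $i$. Otherwise the union is not finitely generated.
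\end{theorem}

The second alternative holds whenever $X$ is projective and $i$ is even with $2\leqslant i\leqslant2\dim X$, because of the powers of an ample class. The proof uses a separable variant of the crystalline Poincar\'e lemmas of Beilinson \cite{Be} and Bhatt \cite{Bh}. A related divisibility phenomenon for overconvergent de Rham--Witt cohomology was found by Ertl--Shiho \cite{ES}.

\subsection{Comparison with the generic point}

Let $\mathcal P$ be the category of proper varieties over $X$ whose fibre over $\eta$ is \'etale, possibly empty. Its coverings are the surjective morphisms. By de Jong's theorem \cite{dJ}, every object is covered by a smooth one. So the hypercoverings of $X$ form a cofiltered category up to homotopy \cite[Cor.\,B.5]{ESS}. For smooth $Y\in\mathcal P$ put
$$G^j(Y):=\fib\big(R\Gamma(Y,\Omega^j)\to\Gamma(Y_\eta,\Omega^j)\big).$$

\begin{lemma}\label{lem:poincare}
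For $j\geqslant1$, every cohomology class of $G^j(Y)$ vanishes on some smooth covering of $Y$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is connected. If $Y_\eta=\emptyset$, then the Frobenius of $Y$ is a covering, and it kills $j$-forms.

Otherwise let $L$ be a separable closure of $k(Y)$. Consider the alterations $Y'\to Y$ with $k(Y')\subseteq L$. The smooth ones are cofinal by \cite{dJ}, and their limit is the Riemann--Zariski space $\mathfrak Y$ of $L/k$. So $\varinjlim H^b(Y',\Omega^j)$ is the cohomology of a subsheaf of the constant sheaf $\Omega^j_{L/k}$ on $\mathfrak Y$. Its stalk at a valuation ring $O$ is $\Omega^j_{O/k}$.

Let $g,c\in O$ with $c\neq0$. The separable equation $z^p-c^pz=g$ has a solution $z\in O$, and $dg=-c^p\,dz$. Hence $\Omega^j_{O/k}$ is divisible and equals $\Omega^j_{L/k}$. So the sheaf is constant. As $\mathfrak Y$ is irreducible, we get $\varinjlim R\Gamma(Y',\Omega^j)\simeq\Omega^j_{L/k}$, that is, $\varinjlim G^j(Y')=0$.
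\end{proof}

\begin{proposition}\label{prop:divisible}
Let $i\geqslant2$, and let $x\in H^i_{\cris}(X_\bullet/W(k))$ be such that $\varphi^N(x)$ tends to $0$. Then $\varphi(x)$ becomes divisible by $p^i$ on a refinement of $X_\bullet$.
\end{proposition}

\begin{proof}
For smooth $Y\in\mathcal P$ put
$$\Psi_n(Y):=\fib\big(R\Gamma(Y,W_n\Omega^\bullet)\to\Gamma(Y_\eta,W_n\Omega^\bullet)\big).$$
On $\Psi_1$, the map $\varphi$ is the projection $\Psi_1\to G^0$ followed by the $p$-th power map $G^0\to\Psi_1$. The cones of both maps are filtered by shifts of the $G^j$ with $j\geqslant1$. For the first this is the Hodge filtration, and for the second it is the Cartier isomorphism. By Lemma \ref{lem:poincare} and induction on $n$, every cohomology class of the cone of $\varphi$ on $\Psi_n(Y)$ vanishes on a covering.

Any covering of some $X_a$ is dominated by a refinement of $X_\bullet$ \cite[Tag 01GJ]{SP}. So the spectral sequence of a simplicial scheme shows that $\varphi$ is bijective on $\Psi^b_n:=\varinjlim H^b(\Psi_n(X_\bullet))$.

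The fibre of $X_\bullet$ over $\eta$ is an \'etale hypercovering of $\eta$. Taking $n=i$, we obtain an exact sequence
$$H^{i-1}(W_i\Omega^\bullet_\eta)\to\Psi^i_i\to\varinjlim H^i_{\cris}(X_\bullet/W_i(k))\to H^i(W_i\Omega^\bullet_\eta).$$
On forms of degree $j$, the map $\varphi$ is divisible by $p^j$. So it is zero on the last term, and it is nilpotent on the first because $i\geqslant2$.

Thus the class of $\varphi(x)$ modulo $p^i$ comes from some $y\in\Psi^i_i$. A power of $\varphi$ kills the image of $y$, and hence a higher power kills $y$. Since $\varphi$ is bijective on $\Psi^i_i$, we get $y=0$.
\end{proof}

\subsection{The union of the lattices}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Write $H^i_{\rig}(X/K)=H_{[0]}\oplus H_{(0,i)}\oplus H_{[i]}$ according to slopes, and let $\Lambda$ be the union of the lattices. It is a $W(k)$-module, because the union is directed.

Each $H^i_{\cris}(X_\bullet/W(k))$ is the direct sum of a part on which $\varphi$ is bijective and a part on which $\varphi$ is topologically nilpotent. By \cite[II.\,5]{Il} and the spectral sequence of $X_\bullet$, the first part is $H^i_{\et}(X_\bullet,\Z_p)\otimes W(k)$. This does not depend on $X_\bullet$, by proper cohomological descent. Hence
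$$\Lambda=(\Lambda^i(X)\cap H_{[0]})\oplus\Lambda^+,\qquad\Lambda^+:=\Lambda\cap(H_{(0,i)}\oplus H_{[i]}).$$

By Proposition \ref{prop:divisible}, $\Lambda^+$ is stable under $p^{-i}\varphi$. For $y\in H_{(0,i)}$ the sequence $(p^i\varphi^{-1})^N(y)$ tends to $0$, so it eventually lies in $\Lambda^+$. Therefore $H_{(0,i)}\subseteq\Lambda^+$. It remains to prove that $\Lambda\cap H_{[i]}\subseteq\Lambda^i(X)$.

We first recall that, for $Y$ proper and smooth, the part of slope $i$ of $\Lambda^i(Y)$ is $H^0(Y,W\Omega^i)$. The complex $\tau_{\leqslant i}W\Omega^\bullet$ has an endomorphism $V'$ with $\varphi V'=p^i$ \cite[III.\,1]{IR}. It is $p^{i-1-j}V$ in degree $j<i$ and $F^{-1}$ on closed $i$-forms. It is bijective on the finite free submodule $H^0(Y,W\Omega^i)$ of $H^i_{\cris}(Y/W(k))$, which has slope $i$. The quotient embeds in $\varprojlim_nH^i(Y,W_n\Omega^{<i})$, and $V'^n$ vanishes on the $n$-th term. So $H^0(Y,W\Omega^i)$ is the direct summand on which $V'$ is bijective, as claimed.

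Since $F$ is bijective on this module, it equals $H^0(Y,W\Omega^i_{\log})\otimes_{\Z_p}W(k)$. Moreover $H^0(Y,W\Omega^i_{\log})/p$ injects into $H^0(Y,\Omega^i)$ \cite[I.\,5.7]{Il}. Pull-back of $i$-forms along the generically \'etale surjection $X_0\to X$ is injective. It follows that
$$H^0(X,W\Omega^i)\to H^0(X_0,W\Omega^i)$$
is injective modulo $p$, so its cokernel is torsion-free. An element of $\Lambda^i(X_\bullet)\cap H_{[i]}$ pulls back to an element of $H^0(X_0,W\Omega^i)$. It therefore lies in $H^0(X,W\Omega^i)\subseteq\Lambda^i(X)$.
\end{proof}

\end{document}
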